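\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Proof{\noindent{\bf Proof.}~}
\def\qed{\hfill$\square$\smallskip}
\def\Im{\mathrm{Im}\,}
\def\ii{\mathrm{i}}
\def\cJ{\mathcal{J}}
\def\cW{\mathcal{W}}
\def\cR{\mathcal{R}}

\begin{document}

\begin{frontmatter}
\title{The drift theorem and the optimal growth of solutions for polynomial potentials with rough time dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a drift theorem for Hamiltonians with large twist and apply it to Duffing's equation
$$
\ddot x+x^{2n+1}+\sum_{i=0}^{2n}p_i(t)x^i=0,\qquad p_i\in L^1(\mathbb{R}/\mathbb{Z}).
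$$
If each $p_i$ has $\frac{i-n-1}{n}+\delta$ derivatives in the $L^2$ sense, where $0<\delta\le\frac12$, then every solution is $O(|t|^{1/(2n\delta)})$. This exponent is optimal, even for H\"older coefficients. For $\delta=\frac12$, smallness of a Besov seminorm implies that all solutions are bounded. When the higher coefficients are $C^1$ and the lower ones are $C^0$, every solution is $o(|t|^{1/2})$, and for $n\ge3$ the exponent $\frac12$ cannot be lowered.
\end{abstract}
\end{frontmatter}

\section{Introduction}

We study the boundedness and the rate of growth of solutions of Duffing's equation
\begin{equation}\label{Duffing}
\ddot x+x^{2n+1}+\sum_{i=0}^{2n}p_i(t)x^i=0,\qquad n\ge1,
\end{equation}
with real coefficients $p_i\in L^1(\mathbb{S})$, $\mathbb{S}=\mathbb{R}/\mathbb{Z}$. Solutions are understood in the sense of Carath\'eodory, and their size is measured by the amplitude
$$
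A=\left(x^{2n+2}+(n+1)\dot x^2\right)^{\frac1{2n+2}}\ge|x|.
$$

The boundedness problem for periodically forced superlinear oscillators is due to Littlewood \cite{Littlewood}. Morris \cite{Morris} solved it for $\ddot x+2x^3=p(t)$. Dieckerhoff and Zehnder \cite{DZ} solved it for Eq.(\ref{Duffing}) with smooth coefficients, and asked whether smoothness really matters. Their assumptions were relaxed by Laederich and Levi \cite{LL}, Liu \cite{Liu}, Wang and You \cite{WY} and Yuan \cite{Yuan98}. In the opposite direction, Levi and You \cite{LY} found unbounded solutions for a discontinuous coefficient, and Wang \cite{Wang} found blow-up for a continuous one.

In 2017, Li, Liu and Sun \cite{LLS} stated that all solutions are bounded if
\begin{equation}\label{C1}
p_i\in C^1(\mathbb{S})\quad(n+1\le i\le 2n),\qquad p_i\in C^0(\mathbb{S})\quad(0\le i\le n),
\end{equation}
and Yuan \cite{Yuan17} stated the same under weaker assumptions.

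Recently Lai \cite{Lai1,Lai2} found two sharp thresholds. Put
$$
\lambda_i=\frac{i-n-1}{n},\qquad \beta_i=\lambda_i+\frac12 .
$$
By \cite{Lai1}, $\lambda_i$ is the H\"older threshold for global existence when $i\ge n+2$. By \cite[Theorem 2]{Lai2}, all solutions are bounded if $p_0,p_1\in L^1$, $p_i\in L^{q_i}$ with $q_i=n/(n+1-i)$ for $2\le i\le1+n/2$, and $p_i\in C^{\gamma_i}$ with $\gamma_i>\beta_i$ for the other $i$; Lipschitz continuity suffices when $\beta_i=1$. These conditions are sharp \cite[Theorem 3]{Lai2}. In particular, some coefficients in weak $L^{q_i}$, or in $C^{\beta_i}$ with $\beta_i>0$ not an integer, admit solutions with $A(t)\asymp t^{1/n}$. Lai's examples show that the boundedness statements of \cite{LLS,Yuan17} cannot hold for $n\ge3$, and we use no result of those two papers.

This leaves a range of half a derivative, between $\lambda_i$ and $\beta_i$, in which solutions are global but may escape. For $n\ge3$ the class (\ref{C1}) falls in this range. How fast can the escape be? For H\"older exponents $\lambda_i+\delta\in[0,1]$, the energy estimate in \cite[Section 4]{Lai1} leads to $A(t)=O(|t|^{1/(n\delta)})$. We show that the true exponent is exactly half as large. The same argument gives a boundedness theorem which contains \cite[Theorem 2]{Lai2}.

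For $p\in L^1(\mathbb{S})$ with Fourier coefficients $\hat p(m)$, and for $s\in\mathbb{R}$, let
$$
[p]_s=\limsup_{k\to\infty}\,2^{ks}\Big(\sum_{2^k\le|m|<2^{k+1}}|\hat p(m)|^2\Big)^{1/2},
\qquad
\Lambda_\delta=\sum_{i=0}^{2n}[p_i]_{\lambda_i+\delta}.
$$
Thus $[p]_s$ is finite exactly when $p$ is in the Besov space $B^s_{2,\infty}$, which contains $C^s$ for $s\ge0$. It vanishes on the Sobolev space $H^s$. For $s\le-\frac12$ it vanishes on all of $L^1$, by the Riemann--Lebesgue lemma. Our results are the following.

\begin{theorem}\label{upper}
Let $0<\delta\le\frac12$, $p_i\in L^1(\mathbb{S})$ and $\Lambda_\delta<\infty$.

{\rm(i)} Every solution of Eq.(\ref{Duffing}) exists on $\mathbb{R}$ and satisfies
$$
\limsup_{|t|\to\infty}\frac{A(t)^{2n\delta}}{|t|}\le C\Lambda_\delta^2,
$$
where $C$ depends only on $n$ and $\delta$.

{\rm(ii)} There is $\Lambda_*=\Lambda_*(n)>0$ such that, if $\Lambda_{1/2}<\Lambda_*$, then $A$ is bounded along every solution, and infinitely many solutions are quasi-periodic. This holds in particular if $p_i\in L^1\cap H^{\beta_i}$ for all $i$.
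\end{theorem}

\begin{theorem}\label{lower}
Let $0<\delta<\frac12$, $0\le i\le2n$ and $\gamma=\lambda_i+\delta\ge0$. Then there are $p\in C^\gamma(\mathbb{S})$, $c>0$ and a solution of
\begin{equation}\label{single}
\ddot x+x^{2n+1}+p(t)x^i=0
\end{equation}
such that $A(t)^{2n\delta}\ge c\,t\,(\log t)^{-7}$ for all large $t$.
\end{theorem}

Here $C^0$ and $C^1$ have their classical meaning. The two theorems determine the growth exponent throughout the range between the thresholds. If $\gamma\ge0$ and $\lambda_i<\gamma<\beta_i$, then
$$
\max\ \limsup_{t\to\infty}\frac{\log A(t)}{\log t}=\frac1{2(n\gamma+n+1-i)},
$$
where the maximum is over all $p\in C^\gamma(\mathbb{S})$ and all solutions of Eq.(\ref{single}). Taking $\delta=\min\{\frac1n,\frac12\}$, and $i=n$ or $i=2n$ in Theorem \ref{lower}, we also obtain the correct conclusion under the hypothesis of \cite{LLS}.

\begin{corollary}
Assume (\ref{C1}), or only its analogue with $H^1$ and $L^2$ in place of $C^1$ and $C^0$. If $n\le2$, all solutions are bounded. If $n\ge3$, all solutions satisfy $A(t)=o(|t|^{1/2})$, and no smaller exponent is valid in the class (\ref{C1}).
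\end{corollary}

The main new results are Theorem \ref{upper}(i) and Theorem \ref{lower}. At $\delta=\frac12$, the former also shows that the rate $t^{1/n}$ found by Lai is the fastest possible in $C^{\beta_i}$. We do not decide whether the logarithm in Theorem \ref{lower} can be removed for noninteger $\gamma$.

Theorem \ref{upper}(ii) covers every case of \cite[Theorem 2]{Lai2}, by the standard embeddings into $H^{\beta_i}$. For coefficients in $L^2$ it is close to the Fourier criterion \cite[Theorem 5]{Lai2}. It goes beyond both statements in two ways. First, the critical seminorm need only be small, so a small $C^{\beta_i}$ norm is enough. Second, for $2\le i<1+n/2$ it admits coefficients lying in no $L^q$ with $q>1$. An example is the function equal to $2^kk^{-2}\cos2\pi m_kt$ on $(2^{-k-1},2^{-k})$, $k\ge1$, and to zero elsewhere, with $m_k$ increasing fast enough.

In Section 2 we establish a drift theorem for Hamiltonians with large twist. Theorem \ref{upper} is deduced from it in Section 3, and Theorem \ref{lower} is proved in Section 4.

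\section{The drift theorem}

Consider the system $\dot\theta=H_I$, $\dot I=-H_\theta$ with
\begin{equation}\label{H}
H=Nh(I,t)+N^{-1}F(I,\theta,t),\qquad \tfrac12\le I\le3,\quad 0\le t\le1,
\end{equation}
where $N$ is a large parameter. The functions $h,F$ are continuous, $2\pi$-periodic in $\theta$, real for real arguments, and holomorphic in $(I,\theta)$ in the domain
$$
D:\quad \mathrm{dist}\left(I,[\tfrac12,3]\right)<4\rho,\qquad|\Im\theta|<4\rho,
$$
where $0<\rho<\frac18$. We assume that
\begin{equation}\label{hyp}
|h|\le C_0\ \mbox{ and }\ |F|\le q(t)\ \mbox{ in }D,\qquad h_{II}\ge C_0^{-1}\ \mbox{ on }[\tfrac12,3],
\end{equation}
and put $Q=\|q\|_{L^2(0,1)}$. A map has the intersection property if every closed graph over the $\theta$-circle on which it is defined meets its image.

\begin{theorem}\label{drift}
There is $\varepsilon\in(0,1)$, depending only on $\rho$ and $C_0$, such that the following holds whenever
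\begin{equation}\label{L}
1\le L\le\varepsilon N,\qquad Q^2\le\varepsilon^2NL .
\end{equation}

{\rm(a)} There is a set $\mathcal{G}\subset[1,2]$ of measure at least $\frac12$ such that every real solution with $I(0)\in\mathcal{G}$ stays in $\frac12<I<3$ for $0\le t\le1$ and satisfies
$$|I(1)-I(0)|\le L/N.$$

{\rm(b)} If $L=1$ and the time-one map has the intersection property, then this map has an invariant closed curve going once round the annulus, on which it is conjugate to an irrational rotation.
\end{theorem}

\begin{remark}\rm
Direct integration gives only $|I(1)-I(0)|\le CQ/N$. For $\sqrt N\le Q\ll N$, part (a) replaces this by $C(Q/N)^2$ on half of the circles. This square is what halves the growth exponent.
\end{remark}

\begin{remark}\rm
The selection of circles by a mean square estimate is taken from Lai \cite[Section 2]{Lai2}, and the proof of (b) follows the scheme of that paper. The new ingredient is the damping factor $e^{-L(t-s)}$ below. It makes the method work for $Q\gg\sqrt N$, where invariant curves need not exist.
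\end{remark}

For (b) we use Moser's twist theorem in the following form \cite[\S\S32--33]{SM}. Let $D'$ be a complex neighborhood of $[0,1]$, and consider a real analytic map
$$
\theta_1=\theta+Y+f(\theta,Y),\qquad Y_1=Y+g(\theta,Y)
$$
with the intersection property, where $f,g$ are $2\pi$-periodic in $\theta$ and holomorphic for $|\Im\theta|<\rho$, $Y\in D'$. If $|f|+|g|$ is smaller there than a constant depending only on $\rho$ and $D'$, then the map has an invariant curve as in (b).

In this section $C$ depends only on $\rho$ and $C_0$. For $J\in[\frac12,3]$ define
\begin{align*}
\Phi(J,t)&=N\int_0^th_I(J,s)\,ds,\\
w(J,\phi,t)&=-\int_0^te^{-L(t-s)}F_\theta(J,\phi+\Phi(J,s),s)\,ds,\\
W(J,t)&=\sup_{|\Im\phi|\le2\rho}\left(|w|+|w_\phi|\right).
\end{align*}
The next lemma is an $L^2$ estimate of H\"ormander's type \cite{Hormander}; compare \cite[Lemma 2.4]{Lai2}.

\begin{lemma}\label{mean}
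For $0\le t\le1$,
$$
\int_1^2W(J,t)^2\,dJ\le\frac CN\int_0^te^{-2L(t-s)}q(s)^2\,ds .
$$
\end{lemma}

\Proof Write $F=\sum F_l(I,t)e^{\ii l\theta}$. By Cauchy's estimate, $|\partial_I^jF_l|\le Cq(t)e^{-3\rho|l|}$ on $[\frac12,3]$ for $j\le2$. We have
$$
W\le\sum_{l\ne0}2l^2e^{2\rho|l|}|g_l|,\qquad
g_l(J)=\int_0^te^{-L(t-s)}F_l(J,s)e^{\ii l\Phi(J,s)}\,ds.
$$
Take $0\le\chi_0\in C_c^\infty(\frac12,3)$ equal to $1$ on $[1,2]$, and expand $\int\chi_0|g_l|^2dJ$ as an integral over $(J,s,s')$. The phase is $lN(s-s')\bar h(J)$, where $\bar h(J)$ is the average of $h_I(J,\cdot)$ between $s'$ and $s$. The function $\bar h$ is bounded in $C^3$, and $\bar h'\ge C_0^{-1}$. Integrate twice by parts in $J$ when $N|s-s'|\ge1$. With $\tilde q(s)=e^{-L(t-s)}q(s)$, this gives
$$
\int_1^2|g_l|^2dJ\le Ce^{-6\rho|l|}\int_0^t\!\!\int_0^t\frac{\tilde q(s)\tilde q(s')\,ds\,ds'}{(1+N|s-s'|)^2}
\le\frac CNe^{-6\rho|l|}\int_0^t\tilde q^{\,2}ds .
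$$
Now sum over $l$ by Minkowski's inequality.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{drift}.} By Lemma \ref{mean} and (\ref{L}),
$$
\int_1^2\Big(\int_0^1W(J,t)^2dt+\frac{W(J,1)^2}{L}\Big)dJ\le\frac{CQ^2}{NL}\le C\varepsilon^2 .
$$
Also $Q\le\varepsilon N$. Put $V(t)=W(J,t)+q(t)/N$. Chebyshev's inequality gives a set $\mathcal G\subset[1,2]$ of measure at least $\frac12$ on which
\begin{equation}\label{good}
\|V\|_{L^2(0,1)}\le C\varepsilon,\qquad W(J,1)\le C\varepsilon\sqrt L .
\end{equation}

Fix $J\in\mathcal G$. Along a real or complex solution set
$$
\eta=N(I-J),\qquad\phi=\theta-\Phi(J,t),\qquad z=\eta-w(J,\phi,t),
$$
and suppose that $\eta_0=\eta(0)=z(0)$ satisfies $|\eta_0|\le9C_0$. The equations are
\begin{align*}
\dot\phi&=N\left(h_I(I,t)-h_I(J,t)\right)+N^{-1}F_I(I,\theta,t),\\
\dot z&=Lw-w_\phi\dot\phi+F_\theta(J,\theta,t)-F_\theta(I,\theta,t).
\end{align*}
As long as
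\begin{equation}\label{region}
|I-J|<\rho,\qquad|\Im\phi|<2\rho,
\end{equation}
we have $|\eta|+|\dot\phi|\le C(|z|+V)$, and therefore $|\dot z|\le CV(L+|z|+V)$. Gronwall's inequality and (\ref{good}) yield
\begin{equation}\label{z}
|z(t)-\eta_0|\le C\varepsilon L .
\end{equation}
Since $W\le CQ$, it follows that $|I-J|\le C(L+Q)/N\le C\varepsilon$. So for small $\varepsilon$ the first inequality in (\ref{region}) cannot be the one to fail. For real solutions the second is automatic, and (\ref{good}), (\ref{z}) give
\begin{equation}\label{eta}
|\eta(1)-\eta_0|\le C\varepsilon L .
\end{equation}
This proves (a).

Now let $L=1$. By (\ref{z}), $|\eta-\eta_0|\le C\varepsilon+V$. As $N^{-1}\le\varepsilon$, the equation for $\phi$ gives
\begin{equation}\label{phi}
\Big|\phi(t)-\phi(0)-\eta_0\int_0^th_{II}(J,s)\,ds\Big|\le C\varepsilon .
\end{equation}
Let $\kappa=\int_0^1h_{II}(J,s)ds\in[C_0^{-1},C]$, let $\beta\in[0,2\pi)$ be congruent to $\Phi(J,1)$ modulo $2\pi$, and put $Y=\beta+\kappa\eta$. Take initial values with
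$$
|\Im\theta|<\rho,\qquad|Y|<2,\qquad|\Im Y|<\rho/2 .
$$
Then $|\eta_0|\le9C_0$, and (\ref{phi}) gives $|\Im\phi|\le\frac32\rho+C\varepsilon$. Hence (\ref{region}) persists on $[0,1]$, and (\ref{eta}) holds for these solutions too. The time-one map is holomorphic in this fixed domain, and modulo $2\pi$ in the angle it reads
$$
\theta_1=\theta+Y+O(\varepsilon),\qquad Y_1=Y+O(\varepsilon).
$$
Moser's theorem proves (b).\qed

\section{The proof of Theorem \ref{upper}}

We begin with a scaling and with action-angle variables. The substitution $x=N^{1/n}u$, $\dot x=N^{1+1/n}v$ turns Eq.(\ref{Duffing}) into the system with Hamiltonian
\begin{equation}\label{scaled}
N\Big(\frac{v^2}2+\frac{u^{2n+2}}{2n+2}+\sum_{i=0}^{2n}N^{\lambda_i-1}p_i(t)G_i\Big),\qquad G_i=\frac{u^{i+1}}{i+1}.
\end{equation}
Let $(I,\theta)$ be the action-angle variables of $\ddot u+u^{2n+1}=0$, with $\theta$ taken modulo $2\pi$ (see \cite{DZ}). They are real analytic away from the origin, and
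$$
u=I^{\frac1{n+2}}X(\theta),\qquad\frac{v^2}2+\frac{u^{2n+2}}{2n+2}=h_0(I)=c_nI^{\frac{2n+2}{n+2}} .
$$
Here $X$ is even, decreases on $[0,\pi]$, and satisfies $X(\theta+\pi)=-X(\theta)$. Note that $h_0'>0$ and $h_0''>0$.

The smooth part of the coefficients will be handled by the classical construction of higher adiabatic invariants (cf.\ \cite{Lenard}). For a smooth function $a(t)$ with values in $\mathbb{R}^{2n+1}$, put $b_j=N^{-j}a^{(j)}(t)$, so that $\dot b_j=Nb_{j+1}$. Give each component of $b_j$ the weight $j$. We say that a function of $(I,\theta,b_0,b_1,\dots)$ has \emph{order $\mu$} if it is a finite sum of real analytic functions, each multiplied by a monomial in $b$ of weight at least $\mu$.

\begin{proposition}\label{normal}
Fix an integer $\mu\ge0$ and a compact interval of positive actions. For $b=(b_0,\dots,b_\mu)$ near $0$ there is a real analytic family of canonical transformations $\Psi_b$, with $\Psi_0=\mathrm{id}$, such that $\Psi_{b(t)}$ transforms the Hamiltonian $N(h_0+a(t)\cdot G)$ into
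$$
N\left(h_\mu(I,b(t))+\cR_\mu(I,\theta,b(t))\right).
$$
Here $h_\mu$ is real analytic, $h_\mu(I,0)=h_0(I)$, and $\cR_\mu$ has order $\mu$ and vanishes at $b=0$. The objects $\Psi_b,h_\mu,\cR_\mu$ do not depend on $N$ or on the function $a$.
\end{proposition}

\Proof For $\mu=0$ take $\cR_0=b_0\cdot G$. Suppose that the statement holds for $\mu$ on a slightly larger interval, and let $\mathcal K=h_\mu+\cR_\mu$. For small $b$, solve $\mathcal K=E$ for $I=\mathcal I(E,\theta,b)$. Let $J$ be the mean of $\mathcal I$ over $\theta$, and invert this relation to get $E=h_{\mu+1}(J,b)$. The function
$$
S(J,\theta,b)=\int_0^\theta\left(\mathcal I(h_{\mu+1}(J,b),\vartheta,b)-J\right)d\vartheta
$$
is periodic in $\theta$ and vanishes at $b=0$. Differentiating the identity $\mathcal K(J+S_\theta,\theta,b)=h_{\mu+1}(J,b)$ in $\theta$, we find $S_{\theta\theta}=-\partial_\theta\cR_\mu/\mathcal K_I$. Since $S_\theta$ has mean zero, two integrations show that $S$ has order $\mu$.

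The canonical transformation $I=J+S_\theta$, $\varphi=\theta+S_J$ gives the Hamiltonian
$$
Nh_{\mu+1}+\partial_tS=N\Big(h_{\mu+1}+\sum_{j\le\mu}b_{j+1}\cdot\partial_{b_j}S\Big).
$$
The operator $\sum b_{j+1}\cdot\partial_{b_j}$ raises the order by one. Expressing $\theta$ through $(J,\varphi,b)$ preserves the order, and the induction is complete.\qed

In the rest of this section, constants $C,C_1,C_2$ depend only on $n$ and $\delta$. The symbols $O$ and $o$ refer to $N\to\infty$ and may depend on the coefficients. Write
$$
p_i=p_i^N+\dot P_i,\qquad p_i^N=\sum_{|m|\le N}\hat p_i(m)e^{2\pi\ii mt},
$$
where $P_i$ is periodic with mean zero. Put $a_i=N^{\lambda_i-1}p_i^N$ and $\zeta_i=N^{\lambda_i}P_i$.

\begin{lemma}\label{split}
We have $\|a\|_\infty+\|\zeta\|_\infty=o(1)$ and
$$
\|\ddot a\|_2+\|\dot a\|_4^2+N^2\|\zeta\|_2\le(C\Lambda_\delta+o(1))N^{1-\delta}.
$$
\end{lemma}

\Proof Fix $i$ and let $s=\lambda_i+\delta<\frac32$. Summation over dyadic blocks gives
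$$
\|\ddot p_i^N\|_2\le(C[p_i]_s+o(1))N^{2-s},\qquad\|p_i^N\|_\infty=O\big((1+N^{\frac12-s})\log N\big).
$$
Since $\lambda_i-1\le-\frac1n$, these are the claims for $\ddot a_i$ and $a_i$. The identity $\int\dot a_i^4=-3\int a_i\dot a_i^2\ddot a_i$ gives $\|\dot a_i\|_4^2\le3\|a_i\|_\infty\|\ddot a_i\|_2$.

If $s>-\frac12$, dyadic summation also gives
$$
\|P_i\|_2\le(C[p_i]_s+o(1))N^{-1-s},\qquad\|P_i\|_\infty=O(N^{-\frac12-s}).
$$
If $s\le-\frac12$, then $\hat p_i(m)\to0$ gives $\|P_i\|_2=o(N^{-1/2})=o(N^{-1-s})$. In this case $\lambda_i<-\frac12$, while $\|P_i\|_\infty\le\|p_i-p_i^N\|_1=O(\log N)$. The claims for $\zeta_i$ follow in both cases.\qed

We remove the high frequencies by the canonical shear $\tilde v=v+\sum\zeta_i(t)u^i$. Since $N^{\lambda_i}p_i=Na_i+\dot\zeta_i$, it turns (\ref{scaled}) into
$$
N\Big(\frac12\Big(\tilde v-\sum\zeta_iu^i\Big)^2+\frac{u^{2n+2}}{2n+2}+a\cdot G\Big).
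$$
In the action-angle variables of $(u,\tilde v)$ this is $N(h_0+a\cdot G+O(|\zeta|))$. By Bernstein's inequality, $\|b_j\|_\infty=o(1)$ for each $j$. Apply Proposition \ref{normal} with $\mu=2$, and note that $|\cR_2|\le C(|b_2|+|b_1|^2)$ in a complex neighborhood of the annulus. For large $N$ we obtain a Hamiltonian (\ref{H}) satisfying (\ref{hyp}), with $\rho,C_0$ depending only on $n$ and
$$
q=C\left(|\ddot a|+|\dot a|^2+N^2|\zeta|\right).
$$
The full change of variables is continuous and $1$-periodic in $t$. It embeds the annulus $\frac12\le I\le3$ around the origin of the $(x,\dot x)$-plane, inside the region
\begin{equation}\label{shell}
C_2^{-1}N^{1/n}\le A\le C_2N^{1/n}.
\end{equation}
Let $B_J$ be the closed disc bounded by the curve $I=J$ at integer times. These discs increase with $J$.

Fix $\Lambda>\Lambda_\delta$. By Lemma \ref{split}, $Q\le C_1\Lambda N^{1-\delta}$ for large $N$. Put
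$$
L=(C_1\Lambda/\varepsilon)^2N^{1-2\delta}.
$$
When $\delta=\frac12$, define $\Lambda_*=\varepsilon/C_1$ and require also that $\Lambda\ge\Lambda_*$. Then (\ref{L}) holds for all large $N$.

\medskip
\emph{Global existence.} For $J\in\mathcal G$, the solutions starting on $\partial B_J$ form a continuously moving Jordan curve, which stays in (\ref{shell}) for $0\le t\le1$. By uniqueness no other solution meets this curve, so its winding number about any other solution is constant. Hence a solution starting in $B_J$ stays enclosed by the curve. It exists on $[0,1]$ and satisfies $A\le C_2N^{1/n}$ there. Since $N$ is arbitrary and the hypotheses are invariant under $t\mapsto-t$, all solutions exist on $\mathbb{R}$.

In the same way, solutions starting outside the curve stay outside. Choosing $N$ with $A(0)=2C_2N^{1/n}$, we record for later use that
\begin{equation}\label{nofall}
A(t)\ge A(0)/(2C_2^2)\quad(0\le t\le1)\qquad\mbox{if $A(0)$ is large.}
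\end{equation}

\emph{Growth.} Let $\mathcal P$ be the Poincar\'e map. Theorem \ref{drift}(a) gives $\mathcal P(B_J)\subset B_{J+L/N}$ for $J\in\mathcal G$. Let $J_1<\dots<J_M$ be a maximal subset of $\mathcal G$ with gaps at least $L/N$. As $\mathcal G$ has measure at least $\frac12$, we have $M\ge N/(4L)$. A given solution starts in $B_{J_1}$ once $N$ is large. By induction it lies in $B_{J_m}$ at time $m-1$, for each $m\le M$. Therefore
$$
A(t)\le C_2N^{1/n}\qquad\mbox{for}\quad0\le t\le\frac N{4L}=\frac{\varepsilon^2N^{2\delta}}{4C_1^2\Lambda^2}.
$$
This holds for every large real $N$, so $A(t)^{2n\delta}\le C\Lambda^2t$ for large $t$. Negative times are treated alike. Letting $\Lambda\downarrow\Lambda_\delta$ proves (i), except when $\delta=\frac12$ and $\Lambda_{1/2}<\Lambda_*$. That case follows from (ii).

\medskip
\emph{Boundedness.} Let $\delta=\frac12$ and $\Lambda_{1/2}<\Lambda_*$. Take $\Lambda=\Lambda_*$, so that $L=1$. The map $\mathcal P$ is an area-preserving homeomorphism of the plane, and two disjoint Jordan curves around the origin enclose different areas. Hence the intersection property holds. Theorem \ref{drift}(b) gives an invariant curve around the origin in (\ref{shell}) for every large $N$. The invariant discs bounded by these curves exhaust the plane, so all solutions are bounded.

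Finally, parametrize such a curve so that $\mathcal P$ acts by $\xi\mapsto\xi+\omega$, and let $x(t;\xi)$ be the corresponding solutions. Then $x(t;\xi-\omega t)$ is continuous and periodic in both $t$ and $\xi$. So these solutions are quasi-periodic, and Theorem \ref{upper} is proved.\qed

\section{The proof of Theorem \ref{lower}}

The coefficient will contain many ``ladders'' of short pulses with rising frequencies, and the solution climbs one ladder in each period. A single ladder is a discrete form of autoresonance (see \cite{Kalyakin}). The alternation of kicks and shear is used for escaping orbits in \cite{LY,Lai2}. The optimal speed comes from running $M$ ladders at the same time, with signs that make their sum only $\sqrt M$ times as large as each of them.

Write $\lambda=\lambda_i$, so that $-\frac12<\lambda<1$ and $0\le\gamma<\frac32$. Use the action-angle variables of $(x,\dot x)$ and the frequency $y=h_0'(I)$, which is a constant multiple of $A^n$. If $i$ is odd, then $X^{i+1}$ has period $\pi$, and we replace $(y,\theta)$ by $(2y,2\theta)$. In both cases Eq.(\ref{single}) becomes
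\begin{equation}\label{ytheta}
\dot y=y^{\lambda+1}p(t)f(\theta),\qquad\dot\theta=y+y^\lambda p(t)g(\theta),
\end{equation}
with $f,g$ real analytic and $2\pi$-periodic. The function $f=\sum f_le^{\ii l\theta}$ is a nonzero multiple of the derivative of $X^{i+1}$. It is odd and does not change sign on $(0,\pi)$. Hence $f_0=0$ and $f_1\ne0$, and $f_l$ decays exponentially.

We now define the coefficient. For a large integer $k$ put
\begin{gather*}
N=(3/2)^k,\qquad M=\lceil k^7N^{2\delta}\rceil,\qquad\Delta=\frac N{2M},\qquad R=\bigg\lfloor\sqrt{\frac{\Delta}{5k(k+1)}}\bigg\rfloor,\\
T=\frac1{k(k+1)R},\qquad\tau=\frac Tk,\qquad d=\frac{3\Delta}R,\qquad\alpha=\frac{3d}{|f_1|\tau N^{\lambda+1}} .
\end{gather*}
We attach the index $k$ to these quantities when necessary. They satisfy $\Delta\asymp k^{-7}N^{1-2\delta}$, $dT\to15$, and
\begin{equation}\label{sizes}
R\asymp k^{-1}\Delta^{1/2},\quad d\asymp k\Delta^{1/2},\quad\tau^{-1}\asymp k^2\Delta^{1/2},\quad N^{\lambda+1}\alpha\asymp k^3\Delta .
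\end{equation}
For $0\le m<M$ and $0\le r\le R$ let
$$
t_r=\frac1{k+1}+rT,\qquad\nu_{m,r}=N+(m-1)\Delta+rd .
$$
The intervals $(t_r,t_{r+1})$, called cells, subdivide $[\frac1{k+1},\frac1k]$.

Let $\epsilon_m=\pm1$ be the Rudin--Shapiro signs. By \cite{Rudin}, $|\sum_{m<M}\epsilon_me^{\ii ms}|\le C\sqrt M$ for all $M$ and all real $s$, with an absolute constant $C$. Fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$, and define
$$
\psi_k(t)=\alpha\sum_{r=0}^{R-1}\chi\Big(\frac{t-t_r}\tau\Big)\sum_{m=0}^{M-1}\epsilon_m\cos\nu_{m,r}t,\qquad p=\sum_{k\ge k_0}\psi_k\quad\mbox{on }[0,1],
$$
with $k_0$ large. Extend $p$ periodically.

For fixed $r$ the $\nu_{m,r}$ form an arithmetic progression, so the inner sum is at most $C\sqrt M$ in modulus. Moreover $\alpha\sqrt M\asymp k^{-1/2}N^{-\gamma}$ and $\tau^{-1}\le N$. Bernstein's inequality gives
\begin{equation}\label{der}
\|\psi_k^{(\mu)}\|_\infty\le C_\mu k^{-1/2}N_k^{\mu-\gamma}\qquad(\mu=0,1,2,\dots).
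\end{equation}
By interpolation, $\|\psi_k\|_{C^\gamma}\le Ck^{-1/2}$. The $\psi_k$ are supported in disjoint open intervals, so the $C^\gamma$ norm of any finite sum of them is at most a constant times the largest of their norms. Thus the series converges in $C^\gamma(\mathbb{S})$. By Theorem \ref{upper}, all solutions of Eq.(\ref{single}) are global.

In the next three lemmas $k$ is large, $N=N_k$ and $K=N^{1-2\delta}$. Let $\sigma\in(0,\delta/2)$ be a small constant, to be chosen in Lemma \ref{loss}. Call an index $j$ \emph{low} if $N_j<N^{1-\sigma}$, \emph{high} if $N_j>N^{1+\sigma}$, and \emph{middle} otherwise. Let $t_*$ be the reciprocal of the least middle index. The low $\psi_j$ are supported in $(t_*,1)$ and the others in $(0,t_*)$. By (\ref{der}), $N^\lambda|p|\le1$ on $[0,t_*]$. For an interval $\cJ$ put
$$
\cW(\omega,\cJ)=N^{\lambda+1}\sum_{l\ne0}|l||f_l|\sup_{\cJ'\subset\cJ}\Big|\int_{\cJ'}p(t)e^{\ii l\omega t}dt\Big|,
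$$
where the supremum is over subintervals.

\begin{lemma}\label{frozen}
Let $\cJ=[t',t'']\subset[0,t_*]$, $N/2\le\omega\le3N$ and $1\le L\le K$. Suppose that a solution satisfies $|y-\omega|\le L$ on $\cJ$, and put $\phi(t)=\theta(t)-\omega t$. Then, with $\cW=\cW(\omega,\cJ)$,
$$
(1+o(1))\left(y(t'')-y(t')\right)=\omega^{\lambda+1}\int_\cJ p(t)f(\omega t+\phi(t''))\,dt+O(L|\cJ|\cW).
$$
In particular, $|y(t'')-y(t')|\le C(1+L|\cJ|)\cW$.
\end{lemma}

\Proof Let $U(t,\phi)=\omega^{\lambda+1}\int_{t'}^tp(s)f(\omega s+\phi)ds$. Then $|U|+|U_\phi|\le C\cW$. By (\ref{ytheta}) we have $|\dot\phi|\le CL$ and
$$
(\omega/y)^{\lambda+1}\dot y=\frac d{dt}U(t,\phi(t))-U_\phi\dot\phi .
$$
Integrate over $\cJ$. The left side gives $\int_{y(t')}^{y(t'')}(\omega/y)^{\lambda+1}dy$, and $\omega/y=1+O(K/N)$.\qed

Each pulse lifts a solution of suitable phase by at least two rungs.

\begin{lemma}\label{kick}
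For $0\le m<M$ and $0\le r<R$ there is an angle $\theta_*$ with the following property. If a solution satisfies $\nu_{m,r}+d\le y\le\nu_{m,r}+2d$ and $\theta\equiv\theta_*\pmod{2\pi}$ at time $t_r+\tau$, then $y(t_r)\le\nu_{m,r}$.
\end{lemma}

\Proof Take $\omega=\nu_{m,r}$ and $\cJ=[t_r,t_r+\tau]$. For $\xi\ne0$ and any interval $\cJ'$, integration by parts gives
\begin{equation}\label{parts}
\Big|\int_{\cJ'}\chi\Big(\frac{t-t_r}\tau\Big)e^{\ii\xi t}dt\Big|\le\frac C{|\xi|}.
\end{equation}
The frequencies occurring in $pe^{\ii l\omega t}$ on $\cJ$ are $\xi=l\omega\pm\nu_{m',r}$. For $l\ne0$ they have modulus at least $N/3$, except for the frequencies $\pm(m-m')\Delta$ which occur when $l=\pm1$. For each $l\ne0$, the terms with $\xi\ne0$ therefore contribute at most
$$
C\alpha\Big(\frac MN+\frac{\log M}\Delta\Big)=o(\alpha\tau)
$$
to the integral. It follows that $\cW\le Cd$ and, uniformly in $\phi$,
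$$
\omega^{\lambda+1}\int_\cJ p(t)f(\omega t+\phi)\,dt=3d\Big(\frac\omega N\Big)^{\lambda+1}\Big(\epsilon_m\frac{\mathrm{Re}(f_1e^{\ii\phi})}{|f_1|}+o(1)\Big).
$$
Since $\omega\ge N-\Delta$, there is $\phi_*$ for which this is at least $(3-o(1))d$. Put $\theta_*=\phi_*+\omega(t_r+\tau)$.

Apply Lemma \ref{frozen} with $L=k^{1/2}d$, so that $L\tau\to0$. Going backwards from $t_r+\tau$, we have $|y-\omega|\le Cd<L$ for as long as $|y-\omega|\le L$. So this bound holds on all of $\cJ$. The lemma now gives $y(t_r+\tau)-y(t_r)\ge(3-o(1))d\ge2d$.\qed

During the rest of the period, harmonics of the solution may resonate with other ladders. We make no attempt to exclude this. All ladders rise, and therefore they cannot carry a solution far downwards.

\begin{lemma}\label{loss}
Let $[t',t'']\subset[0,t_*]$ or $[t',t'']=[t_*,1]$. If a solution satisfies $y(t'')=Y\in[N/2,2N]$, then $y(t')\le Y+\Delta/2$.
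\end{lemma}

\Proof First let $[t',t'']=[t_*,1]$. On this interval $p$ is smooth, and it vanishes near both ends. Apply Proposition \ref{normal} directly to (\ref{scaled}), with $a_i=N^{\lambda-1}p$, the other components of $a$ zero, and $\mu\ge3/\sigma$. By (\ref{der}), $|b_j|\le CN^{-1/n-\sigma j}$ for $j\le\mu$. Hence the new action has time derivative $O(N^{1-\sigma\mu})=O(N^{-2})$. At both ends $b=0$, so the new action equals the scaled action there. Thus $y$ changes by $O(N^{-1})$.

Now let $[t',t'']\subset[0,t_*]$. Write $U\lessapprox V$ if $U\le N^{C\sigma}V$ for large $k$, with $C$ independent of $\sigma$. We choose $\sigma$ so small that the finitely many factors $N^{C\sigma}$ below are at most $K^{1/20}$. There are $O(k)$ middle indices $j$, and by (\ref{sizes}) they satisfy
\begin{equation}\label{middle}
N^{\lambda+1}\alpha_j\lessapprox K,\qquad R_j+\tau_j^{-1}\lessapprox K^{1/2},\qquad K\lessapprox\Delta_j .
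\end{equation}

\emph{Step 1: nonresonant intervals.} Let $N/2\le\omega\le3N$ and $\cJ\subset[0,t_*]$. Consider triples $(j,l,m)$ with $j$ middle, $1\le l\le k^2$ and $0\le m<M_j$. We say that $(\omega,\cJ)$ resonates with $(j,l,m)$ if, for some $r$, the $r$-th cell of $\psi_j$ meets $\cJ$ and the corresponding frequency satisfies $|l\omega-\nu^{(j)}_{m,r}|<K^{4/5}$. We claim that
\begin{equation}\label{nonres}
\cW(\omega,\cJ)\lessapprox K^{1/5}\qquad\mbox{if $(\omega,\cJ)$ resonates with no triple.}
\end{equation}

Suppose that $|\xi\pm\nu^{(j)}_{m,r}|\ge Z$ for all $m$ and for all cells of $\psi_j$ meeting an interval $\cJ'$. For each such cell, $\sum_m|\xi\pm\nu^{(j)}_{m,r}|^{-1}\le C(Z^{-1}+j/\Delta_j)$. At most two pulses are cut by the ends of $\cJ'$, and for them we use (\ref{parts}). For a complete pulse, three integrations by parts improve (\ref{parts}) by the factor $(\tau_jZ)^{-2}$. Hence
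\begin{equation}\label{osc}
\Big|\int_{\cJ'}\psi_je^{\ii\xi t}dt\Big|\le C\alpha_j\Big(1+\frac{R_j}{\tau_j^2Z^2}\Big)\Big(\frac1Z+\frac j{\Delta_j}\Big).
\end{equation}
Let $\xi=l\omega$ with $1\le|l|\le k^2$. For middle $j$ we take $Z=K^{4/5}$. By (\ref{middle}), these indices contribute $\lessapprox K^{1/5}$ to $\cW$. For high $j$ we take $Z=N_j/2$. Then (\ref{osc}) is at most $Cj^4N_j^{-\lambda-1}$, so these indices contribute $o(1)$ in total. Finally, the harmonics $|l|>k^2$ contribute $O(N^2e^{-ck^2})=o(1)$. This proves (\ref{nonres}).

\emph{Step 2: a long descent is impossible.} Put $L=K^{3/5}$, $n_0=\lfloor K^{3/10}\rfloor$, and $\omega_s=Y+(n_0-s)L$ for $s=0,\dots,n_0$. Suppose that $y(t')>Y+\Delta/2$. Then $y(t')>\omega_0$. For $s\ge1$, let $\cJ_s$ end at the first time after $t'$ at which $y=\omega_s$, and begin at the last earlier time at which $y=\omega_{s-1}$. These intervals follow one another without overlapping, and $|y-\omega_s|\le L$ on $\cJ_s$. At least half of them have length at most $2/n_0$.

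We count the $s$ for which $(\omega_s,\cJ_s)$ is resonant. Fix $j$ and $l$. The numbers $l\omega_s$ lie in an interval of length $k^2K^{9/10}$, while the ladders of $\psi_j$ have length $3\Delta_j$ and spacing $\Delta_j$. So the number of relevant $m$, and hence the total number of relevant triples, is $\lessapprox1$.

Suppose that $s<s'$ resonate with the same triple, through cells $r$ and $r'$. Since $\cJ_s$ precedes $\cJ_{s'}$, we have $r\le r'$. Thus
$$
l\omega_s-K^{4/5}<\nu^{(j)}_{m,r}\le\nu^{(j)}_{m,r'}<l\omega_{s'}+K^{4/5},
$$
which gives $s'-s<2K^{1/5}$. The number of resonant $s$ is therefore $\lessapprox K^{1/5}$, and so it is less than $n_0/2$.

Hence some $\cJ_s$ is nonresonant and has length at most $2/n_0$. For this interval, Lemma \ref{frozen} and (\ref{nonres}) give
$$
K^{3/5}=L\le C(1+2L/n_0)\cW\lessapprox K^{3/10}K^{1/5}=K^{1/2},
$$
a contradiction.\qed

It remains to find one solution which climbs all the ladders. Since $\lambda<1$, there is $y_*>0$ such that the right side of the $\theta$-equation in (\ref{ytheta}) is strictly increasing in $y$ for $y\ge y_*$. Choose $k_1$ so large that the three lemmas hold for $k\ge k_1$. By global existence, periodicity and compactness, we may also assume that a solution with $y\ge N_{k_1}/2$ at some time has $y>y_*$ within one unit of that time.

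Assign the periods $[0,1],[1,2],\dots$ to the pairs $(k,m)$ with $k\ge k_1$ and $0\le m<M_k$, in lexicographic order. In the period of $(k,m)$, measure time from its beginning, put $Y=N_k+m\Delta_k$, and mark the following checkpoints (time, level):
\begin{equation}\label{check}
(0,Y),\quad(t_0,\nu_{m,0}),\ \dots,\ (t_R,\nu_{m,R}),\quad(t_*,Y+\tfrac32\Delta),\quad(1,Y+\Delta).
\end{equation}
Here $\nu_{m,0}=Y-\Delta$ and $\nu_{m,R}=Y+2\Delta$. The last checkpoint is the first one of the next period, also when $m=M_k-1$, because $N_k+M_k\Delta_k=N_{k+1}$. List all checkpoints in order of time as $(\hat t_\mu,Y_\mu)$, $\mu\ge0$.

The next proof adapts Birkhoff's use of tilted curves for twist maps \cite{Birkhoff}. The tilt is measured by secants, as in Hopf \cite{Hopf}.

\begin{lemma}\label{orbit}
There is a solution with $y(\hat t_\mu)\ge Y_\mu$ for every $\mu\ge0$.
\end{lemma}

\Proof By compactness of the curve $y=Y_0$, it suffices to find for each $\bar\mu$ a solution with $y(0)=Y_0$ which satisfies the inequalities for $\mu\le\bar\mu$.

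Let $\bar t=\hat t_{\bar\mu}$. Consider the solutions $(y(s,t),\theta(s,t))$, $0\le s\le1$, for which $\theta(s,\bar t)=0$ and $y(s,\bar t)$ decreases linearly from a large value at $s=0$ to $Y_{\bar\mu}$ at $s=1$. By global existence and compactness, we can take the large value so that, throughout $[0,\bar t\,]$, the solution $s=0$ lies strictly above every solution which visits $\{y\le\max_{\mu\le\bar\mu}Y_\mu\}$ during $[0,\bar t\,]$.

We construct $1=s_{\bar\mu}\ge s_{\bar\mu-1}\ge\dots\ge s_0>0$ such that
\begin{equation}\label{first}
y(s_\mu,\hat t_\mu)=Y_\mu,\qquad y(s,\hat t_\mu)>Y_\mu\quad(0\le s<s_\mu).
\end{equation}
The solution $s=s_0$ is then the required one. Suppose that $s_{\bar\mu},\dots,s_\mu$ have been found, with $\mu\ge1$. The solutions with $s\le s_\mu$ stay in $y>y_*$ on $[\hat t_{\mu-1},\bar t\,]$, so $\theta(s,t)$ has a continuous real lift there. We claim that
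\begin{equation}\label{tilt}
\theta(s,\hat t_\mu)\le\theta(s_\mu,\hat t_\mu)\qquad(0\le s<s_\mu).
\end{equation}

To see this, consider on $[0,s_\mu)\times[\hat t_\mu,\bar t\,]$ the function
$$
Z(s,t)=\left(y(s,t)-y(s_\mu,t)\right)+\ii\left(\theta(s_\mu,t)-\theta(s,t)\right).
$$
By uniqueness it does not vanish. Let $\Theta$ be its continuous argument with $\Theta(s,\bar t)=0$. Whenever $\Theta=0$, the two solutions have the same angle and the solution $s$ is the higher one. It then turns faster, so $\partial_t\Theta<0$. Consequently $\Theta\ge0$ for all $t\le\bar t$. On the other hand, $\mathrm{Re}\,Z>0$ on the side $s=0$ by the choice of that solution, and on the side $t=\hat t_\mu$ by (\ref{first}). Following these two sides from the corner $(0,\bar t)$, we get $|\Theta(s,\hat t_\mu)|<\pi/2$. Hence $\Im Z(s,\hat t_\mu)\ge0$, which is (\ref{tilt}).

Next we show that $y(s,\hat t_{\mu-1})\le Y_{\mu-1}$ for some $s\le s_\mu$. For the first step and the last two steps in (\ref{check}), this holds with $s=s_\mu$ by Lemma \ref{loss}. In any other step the two checkpoints are $(t_r,\nu)$ and $(t_{r+1},\nu+d)$, where $\nu=\nu_{m,r}$. Let $s'$ be the last parameter before $s_\mu$ with $y=\nu+2d$ at time $t_{r+1}$; it exists because the solution $s=0$ can be taken as high as we please. On $[t_r+\tau,t_{r+1}]$ we have $p=0$, so $y$ is constant and $\dot\theta=y$. At time $t_r+\tau$, the solutions with $s'\le s\le s_\mu$ thus lie in $\nu+d\le y\le\nu+2d$, and (\ref{tilt}) gives
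$$
\theta(s_\mu,t_r+\tau)-\theta(s',t_r+\tau)\ge d(T-\tau)>2\pi .
$$
One of them has the angle $\theta_*$ of Lemma \ref{kick}, and it satisfies $y(t_r)\le\nu$.

We may therefore define $s_{\mu-1}$ as the least $s$ with $y(s,\hat t_{\mu-1})=Y_{\mu-1}$. This completes the induction.\qed

Take the solution given by Lemma \ref{orbit}, and let a large time $t$ lie in a period assigned to $(k,m)$. At the beginning of that period $y\ge N_k$, so (\ref{nofall}) gives $A(t)^n\ge cN_k$. Moreover,
$$
N_{k-1}^{2\delta}\le t\le\sum_{j\le k}M_j\le Ck^7N_k^{2\delta}.
$$
The first inequality gives $k\le C\log t$. Hence $A(t)^{2n\delta}\ge cN_k^{2\delta}\ge c\,t(\log t)^{-7}$, and Theorem \ref{lower} is proved.\qed

\end{document}
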